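\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\Db{\mathcal{D}^{b}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\Se{\mathcal{S}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\coh}{coh}
\newcommand*{\rMod}{\textrm{\textup{Mod-}}}
\newcommand*{\rmod}{\textrm{\textup{mod-}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
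\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[When a heart has few points]{When a heart has few points: a Nullstellensatz for abelian categories with a tilting object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective scheme over an algebraically closed field $k$ is either finite or has $|k|$ points. We prove the same alternative for the heart of a bounded $t$-structure in the derived category of a finite dimensional algebra or of a smooth proper dg algebra, the points being the indecomposable injective objects. If $k$ is uncountable and the heart has Krull--Gabriel dimension, for instance if it is noetherian, then either it is a module category or it has at least $|k|$ points. If $k$ is countable, a Grothendieck category with a tilting object whose endomorphism algebra is finite dimensional is a module category if and only if it has finitely many points. Over any $k$, the heart of a Bridgeland stability condition with rational central charge is either a module category or contains $|k|$ stable objects of phase one and of the same class. In particular, for such a stability condition on a Calabi--Yau variety, every rational direction carries a family of stable objects.
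\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Mitchell from 1964, a cocomplete abelian category is a category of modules as soon as it has a small projective generator \cite{Mit}. If it only has a tilting object \cite{HRS}, \cite{CF}, it is derived equivalent to a category of modules, but it can be far from being one. The quasi-coherent sheaves on the projective line are the standard example.

Colpi, Mantese and Tonolo \cite{CMT} asked which abelian categories with a tilting object are module categories. They answered in terms of the associated torsion pair: over a right artinian ring, the torsion class has to be generated by a finitely presented module which is tilting modulo its annihilator. Their work was extended to arbitrary torsion pairs in \cite{PS2}, and for finite dimensional algebras it is now part of silting theory \cite{AIR}, \cite{KY}. All these criteria ask us to exhibit a generator. They do not say what a category must contain when no such generator exists.

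Geometry suggests an answer. A projective scheme over an algebraically closed field $k$ is either finite, and then its sheaves form a module category, or it has $|k|$ points. Since Gabriel \cite{Ga}, the points of a Grothendieck category are its indecomposable injective objects. The purpose of this paper is to prove that this alternative does not depend on commutativity. We work with the heart $\H$ of an arbitrary bounded $t$-structure in the derived category of a finite dimensional algebra, of a smooth projective variety or of a smooth proper dg algebra. This includes tilting objects of any projective dimension.

Our main results are the following. Suppose that $\H$ has Krull--Gabriel dimension, as it does when it is noetherian, and that $k$ is uncountable. Then $\H$ is a module category if and only if it has fewer than $|k|$ points (Theorem~\ref{thm:main}). For the hearts of torsion pairs in finite dimensional modules this holds over every algebraically closed field, and for them no chain condition is needed when $k$ is countable (Theorem~\ref{thm:countable}). When $\H$ is the heart of a stability condition with rational central charge, the points can be located. Either $\H$ is a module category, or the cokernels of a single pencil of morphisms give $|k|$ different S-equivalence classes of semistable objects of phase one (Theorem~\ref{thm:stability}).

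The closest earlier result that we know is due to Mousavand and Paquette \cite{MP}. They prove that if some integral weight of a finite dimensional algebra lies outside the $g$-vector fan, then there are infinitely many modules of the same dimension which are stable for some weight. Their proof uses varieties of representations. Theorem~\ref{thm:stability} extends this to stability conditions which do not come from a module category. For these, the known existence theorems for stable objects, such as the one for K3 surfaces in \cite{BM}, rely on the geometry of the particular category.

The proof rests on the endomorphism ring of a simple object in a quotient of $\H$ of finite length, which plays the role of a function field. If this division ring is $k$, a representability theorem shows that the object comes from a simple object of $\H$. Otherwise it contains a transcendental element $x$. We then use Amitsur's observation that the elements $(x-\lambda)^{-1}$ are linearly independent \cite{Am}, together with the ghost lemma, to show that the ``divisors'' $x=\lambda$ have to move.

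Two cases are not settled here: hearts without Krull--Gabriel dimension over uncountable fields, and stability conditions with irrational central charge. In particular we do not prove Demonet's conjecture \cite{De} (see Remark~\ref{rem:open}).

The last section contains applications to moduli of stable objects and to torsion pairs. It also shows that injectives cannot be replaced by simples: there is a Grothendieck category with a tilting object which has exactly one simple object and is not a module category.

\section*{Notation}

Throughout, $k$ is an algebraically closed field, categories and functors are $k$-linear, and $D=\Hom_k(-,k)$. We write $\rMod R$ for the category of right modules over a ring $R$, and $\rmod R$ for that of the finitely presented ones. Objects are counted up to isomorphism. A \emph{length category} is an abelian category in which every object has finite length.

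Let $S$ be an object of a triangulated category.
\begin{itemize}
\item $\langle S\rangle_1=\add S$ is the class of direct summands of finite direct sums of copies of $S$.
\item For $m>1$, $\langle S\rangle_m$ is the class of objects $C$ which occur in a triangle $C'\to C\to C''\to C'[1]$ with $C'\in\langle S\rangle_{m-1}$ and $C''\in\add S$.
\item An object is \emph{built from} the sequence $U_1,\dots,U_m$ if it belongs to $\langle U_1\oplus\dots\oplus U_m\rangle_m$. The zero object is built from the empty sequence.
\end{itemize}
By the octahedral axiom, an extension of objects built from two sequences is built from their concatenation. Hence each object of the triangulated subcategory generated by a set $\U$ is built from a finite sequence of shifts of objects of $\U$.

\section{The heart and its points}

\begin{definition}\label{def:sat}
An essentially small triangulated category $\D$ is \emph{weakly saturated} if:
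\begin{enumerate}
\item $\Hom_\D(M,N)$ is finite dimensional for all $M,N$;
\item $\D$ is generated by one object as a thick subcategory;
\item a covariant or contravariant cohomological functor $h$ from $\D$ to vector spaces is representable whenever $\bigoplus_{i\in\mathbb Z}h(M[i])$ is finite dimensional for every $M$.
\end{enumerate}
\end{definition}

Unlike \cite{BV}, we do not ask $\bigoplus_i\Hom_\D(M,N[i])$ to be finite dimensional, since we want to allow algebras of infinite global dimension.

\begin{example}\label{ex:sat}
(1) If $R$ is a finite dimensional algebra, then $\Db(\rmod R)$ is weakly saturated. It is generated by the sum of the simple modules. By \cite[Section~2]{Ch}, a covariant functor as in (3) is represented by a bounded complex of finitely generated projective modules. The contravariant case follows by applying this to $R^{\mathrm{op}}$ and using $D$.

(2) By \cite[Theorem~1.3]{BV}, condition (3) holds for contravariant functors on any Ext-finite, idempotent complete triangulated category with a strong generator. These hypotheses are self-dual, so such a category is weakly saturated. This covers the perfect complexes over a smooth proper dg algebra, the category $\Db(\coh X)$ of a smooth projective variety $X$, and its admissible subcategories.
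\end{example}

From now on $\D\neq0$ is weakly saturated and $\H$ is the heart of a bounded $t$-structure $(\D^{\leq0},\D^{\geq0})$ in $\D$, with cohomology functors $H^i_\H$ \cite{BBD}. For a Serre subcategory $\Se$ of $\H$ we put
\[
\D_\Se=\{M\in\D: H^i_\H(M)\in\Se\text{ for all }i\}.
\]
This is a thick subcategory of $\D$. If $\Se$ contains the finitely many nonzero cohomologies of a generator of $\D$, then $\D_\Se=\D$. Thus \emph{$\H$ is generated by one object as a Serre subcategory}.

We recall some facts from \cite{He}, \cite{Kr}. For an essentially small abelian category $\A$, the category $\Ind\A$ is a locally coherent Grothendieck category whose finitely presented objects are those of $\A$. Every subobject in $\Ind \A$ of an object of $\A$ is a directed union of subobjects lying in $\A$. We denote by $\Sp\A$ the set of indecomposable injective objects of $\Ind\A$, and we call them the \emph{points} of $\A$. If $\Se$ is a Serre subcategory, then $\Ind(\A/\Se)$ is the quotient of $\Ind\A$ by $\Ind\Se$. The right adjoint of the quotient functor identifies $\Sp(\A/\Se)$ with the set of points $E$ of $\A$ such that $\Hom(\Se,E)=0$.

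In particular, an object $X\in\H$ which is simple in $\H/\Se$ determines a point $E_X$ of $\H$, namely its injective envelope in $\Ind(\H/\Se)$. The functor $\Hom(-,E_X)$ is exact on $\H$ and vanishes on $\Se$. If $Y$ is also simple in $\H/\Se$, then
\begin{equation}\label{eq:EX}
\Hom(Y,E_X)\cong\Hom_{\H/\Se}(Y,X).
\end{equation}

Define Serre subcategories $\H_\alpha$ by transfinite recursion. Put $\H_{<0}=0$ and $\H_{<\alpha}=\bigcup_{\beta<\alpha}\H_\beta$ for $\alpha>0$, and let $\H_\alpha$ consist of the objects which have finite length in $\H/\H_{<\alpha}$. We say that $\H$ \emph{has Krull--Gabriel dimension} if $\H=\H_\alpha$ for some $\alpha$. This happens when $\H$ is noetherian or artinian, because then every nonzero quotient category has a simple object. If $\alpha$ is minimal with $\H=\H_\alpha$, then $\H_{<\alpha}\neq\H$, since $\H$ is generated by one object.

An object is \emph{$\alpha$-critical} if it is simple in $\H/\H_{<\alpha}$. Two critical objects are \emph{equivalent} if they are $\alpha$-critical for the same $\alpha$ and isomorphic in $\H/\H_{<\alpha}$.

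\begin{lemma}\label{lemma:devissage}
Let $\Se$ be a Serre subcategory of $\H$. Let $\A\supseteq\Se$ be a class of objects of $\H$ which contains the third term of a short exact sequence whenever it contains two of them. If $N$ has finite length in $\H/\Se$, and each of its composition factors is isomorphic in $\H/\Se$ to an object of $\A$, then $N\in\A$.
\end{lemma}
\begin{proof}
If a morphism has kernel and cokernel in $\Se$, its source lies in $\A$ if and only if its target does. Every isomorphism of $\H/\Se$ is a composite of such morphisms and of their inverses, so $\A$ is closed under isomorphism in $\H/\Se$. Now lift a composition series of $N$ to a finite filtration in $\H$.
\end{proof}

\begin{lemma}\label{lemma:critical}
\begin{enumerate}
\item The assignment $X\mapsto E_X$ is an injection from the equivalence classes of critical objects to $\Sp\H$. It is a bijection if $\H$ has Krull--Gabriel dimension.
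\item Let $\Se=\H_{<\alpha}$, and let $\U$ be a set of representatives of the $\beta$-critical objects for all $\beta<\alpha$. Then $\U$ generates $\D_\Se$ as a triangulated subcategory.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X$ be $\alpha$-critical and $Y$ be $\beta$-critical, with $\beta\leq\alpha$. By \eqref{eq:EX} and the vanishing of $\Hom(-,E_X)$ on $\H_{<\alpha}$, we have $\Hom(Y,E_X)\neq0$ exactly when $Y$ is equivalent to $X$. Since $\Hom(Y,E_Y)\neq0$, injectivity follows. Suppose that $\H$ has Krull--Gabriel dimension and let $E$ be a point. Take $\alpha$ minimal with $\Hom(\H_\alpha,E)\neq0$. Then $E$ is a point of $\H/\H_{<\alpha}$ which receives a nonzero morphism from a simple object $X$ of this category, and so $E\cong E_X$.

(2) Let $\A$ be the intersection of $\H$ with the triangulated subcategory generated by $\U$. Lemma~\ref{lemma:devissage} shows by transfinite induction that $\H_\beta\subseteq\A$ for every $\beta<\alpha$. Since the $t$-structure is bounded, $\Se$ generates $\D_\Se$.
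\end{proof}

\section{The problem}

Following \cite{CF}, an object $V$ of an abelian category is \emph{tilting} if the following hold: all coproducts of copies of $V$ exist; $\Hom(V,-)$ commutes with them; their quotients are exactly the objects in $\Ker\Ext^1(V,-)$; and every object embeds in such a quotient.

Given a torsion pair $(\T,\F)$ in $\rmod R$, where $R$ is a finite dimensional algebra, we denote by $\H(\T,\F)$ the category of complexes $M\in\Db(\rmod R)$ with
\[
H^{-1}(M)\in\F,\qquad H^0(M)\in\T,\qquad H^i(M)=0\text{ for }i\neq-1,0.
\]
It is the heart of a bounded $t$-structure \cite{HRS}. The next statement collects known results.

\begin{proposition}\label{prop:reduction}
The Grothendieck categories with a tilting object whose endomorphism ring is the finite dimensional algebra $R$ are, up to equivalence, the categories $\Ind\H(\T,\F)$, where $(\T,\F)$ is a torsion pair in $\rmod R$ with $R\in\F$.
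\end{proposition}
\begin{proof}
By \cite[Corollary~2.4]{CGM} and \cite[Section~2]{CMT}, the abelian categories with such a tilting object are the hearts of the torsion pairs $(\X,\Y)$ in $\rMod R$ with $R\in\Y$. Such a heart is a Grothendieck category if and only if $\Y$ is closed under direct limits \cite{PS1}. This means that $(\X,\Y)=(\varinjlim\T,\varinjlim\F)$ for a torsion pair $(\T,\F)$ in $\rmod R$. In this case the heart is locally coherent, and its finitely presented objects form $\H(\T,\F)$ \cite{Sa}.
\end{proof}

More generally, let $\A$ be an abelian category with an object $V$, of any projective dimension, such that $R=\End V$ is finite dimensional and $\RHom(V,-)\colon\Db(\A)\to\Db(\rmod R)$ is an equivalence. Then $\A$ is the heart of a bounded $t$-structure in $\Db(\rmod R)$. So, for finite dimensional endomorphism algebras, the question of \cite{CMT} leads to the following

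\textbf{Problem}: decide from the points of $\H$ whether $\Ind\H$ is a module category.

We first record what being a module category means for $\H$.

\begin{lemma}\label{lemma:rep}
Every exact functor $\rho$ from $\H$ to finite dimensional vector spaces, covariant or contravariant, is represented by an object of $\H$.
\end{lemma}
\begin{proof}
Let $\rho$ be covariant. The functor $\rho\circ H^0_\H$ is cohomological. It satisfies the finiteness condition of Definition~\ref{def:sat}(3) because the $t$-structure is bounded, so it is isomorphic to $\Hom_\D(P,-)$ for some $P\in\D$. It vanishes on $\D^{\geq1}$, whence $P\in\D^{\leq0}$. Therefore $\rho(N)\cong\Hom_\D(P,N)\cong\Hom_\H(H^0_\H(P),N)$ for $N\in\H$. The contravariant case is dual.
\end{proof}

\begin{lemma}\label{lemma:algebraic}
The following are equivalent:
\begin{enumerate}
\item $\H$ is a length category;
\item $\H$ is equivalent to $\rmod B$ for a finite dimensional algebra $B$;
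\item $\Ind\H$ is equivalent to $\rMod B$ for a ring $B$.
\end{enumerate}
In this case the number of points of $\H$ is finite and equal to the rank of the free abelian group $K_0(\D)$.
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2). Since $\H$ is generated by one object, it has finitely many simple objects $X$, and $\End X=k$ for each of them. By \eqref{eq:EX} the exact functor $D\Hom(-,E_X)$ has finite dimensional values. By Lemma~\ref{lemma:rep} it is represented by a projective object $P_X$, and $\Hom(P_X,X)\neq0$. Thus $\bigoplus_XP_X$ is a projective generator of the Hom-finite length category $\H$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). The object $P$ corresponding to $B$ is finitely presented, so it lies in $\H$. The functor $\Hom(P,-)$ is exact and faithful, and has finite dimensional values on $\H$.

Finally, in (2) both the number of points and the rank of $K_0(\D)=K_0(\H)$ are equal to the number of simple $B$-modules.
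\end{proof}

When these conditions hold we say briefly that $\H$ \emph{is a module category}.

\section{Pencils}

In this section $\Se$ is a Serre subcategory of $\H$.

\begin{definition}
A \emph{pencil} modulo $\Se$ is a pair of morphisms $a,b\colon Y\to X$ in $\H$ such that $b$ and all the morphisms $a-\lambda b$, $\lambda\in k$, are invertible in $\H/\Se$. Its \emph{members} are the objects
\[
C_\lambda=\cone(a-\lambda b)\in\D_\Se,\qquad\lambda\in k.
\]
The pencil is \emph{transcendental} if the element $x=ab^{-1}$ of $\End_{\H/\Se}(X)$ is transcendental over $k$.
\end{definition}

We want to prove that the members of a transcendental pencil move. We need a form of the well known ghost lemma (see for instance \cite{Ro}).

\begin{lemma}\label{lemma:ghost}
Let $X\in\D$, $S\in\D_\Se$ and $m\geq1$. There is a morphism $\iota\colon X'\to X$, with cone in $\D_\Se$, such that $g\iota=0$ for every $C\in\langle S\rangle_m$ and every $g\colon X\to C$.
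\end{lemma}
\begin{proof}
Choose a triangle $X_1\stackrel{\iota_1}\to X\stackrel{p}\to S^r\to X_1[1]$ in which the components of $p$ form a basis of $\Hom(X,S)$. Every morphism from $X$ to an object of $\add S$ factors through $p$, so $\iota_1$ settles the case $m=1$.

For $m>1$ let $\iota'\colon X'\to X_1$ be given by induction for $X_1$, $S$ and $m-1$, and put $\iota=\iota_1\iota'$. Its cone lies in $\D_\Se$ by the octahedral axiom. Let $g\colon X\to C$, and take a triangle $C'\to C\to C''\to C'[1]$ with $C'\in\langle S\rangle_{m-1}$ and $C''\in\add S$. The composite of $g\iota_1$ with $C\to C''$ vanishes, so $g\iota_1$ factors through a morphism $X_1\to C'$. This morphism is annihilated by $\iota'$.
\end{proof}

\begin{proposition}\label{prop:move}
Let $a,b\colon Y\to X$ be a transcendental pencil modulo $\Se$. For every $S\in\D_\Se$ and $m\geq1$, there are only finitely many $\lambda\in k$ with $C_\lambda\in\langle S\rangle_m$.
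\end{proposition}
\begin{proof}
Take $\iota\colon X'\to X$ as in Lemma~\ref{lemma:ghost}, and put $W=H^0_\H(X')$ and $j=H^0_\H(\iota)\colon W\to X$. The cone of $\iota$ lies in $\D_\Se$, so $j$ is invertible in $\H/\Se$. The image $\Omega$ of the linear map
\[
\Hom_\H(W,Y)\longrightarrow\End_{\H/\Se}(X),\qquad v\longmapsto b\,v\,j^{-1},
\]
is finite dimensional.

Suppose that $C_\lambda\in\langle S\rangle_m$. The composite of $\iota$ with $X\to C_\lambda$ is zero, hence $\iota=(a-\lambda b)u_\lambda$ for some $u_\lambda\colon X'\to Y$. Put $v_\lambda=H^0_\H(u_\lambda)\colon W\to Y$. In $\H/\Se$ we get
\[
j=(a-\lambda b)\,v_\lambda=(x-\lambda)\,b\,v_\lambda ,
\]
and so $(x-\lambda)^{-1}=b\,v_\lambda\,j^{-1}$ belongs to $\Omega$.

On the other hand, the elements $(x-\lambda)^{-1}$ are linearly independent. Indeed, a relation $\sum_ic_i(x-\lambda_i)^{-1}=0$ with distinct $\lambda_i$ makes $x$ a root of the polynomial $\sum_ic_i\prod_{l\neq i}(t-\lambda_l)$. This polynomial must be zero, and evaluating it at $\lambda_i$ gives $c_i=0$. Therefore there are at most $\dim\Omega$ such values of $\lambda$.
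\end{proof}

\begin{corollary}\label{cor:count}
Let $\U$ be a set of objects of $\D_\Se$ such that every member of a transcendental pencil modulo $\Se$ is built from a finite sequence in $\U$. Assume either that $k$ is uncountable, or that these sequences have bounded length. Then $|\U|\geq|k|$.
\end{corollary}
\begin{proof}
Assign to each $\lambda$ such a sequence for $C_\lambda$. By Proposition~\ref{prop:move} this map has finite fibres. Since $k$ is infinite, $|k|$ different sequences occur. If $\U$ were finite, there would be only countably many finite sequences, and only finitely many of bounded length; either assumption excludes this. So $\U$ is infinite, and the set of finite sequences in $\U$ has cardinality $|\U|$.
\end{proof}

\section{Quotients of finite length}

In this section $\Se$ is a Serre subcategory such that $\H/\Se$ is a length category.

\subsection{When a transcendental pencil exists}

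\begin{proposition}\label{prop:dichotomy}
Let $X\in\H$ be simple in $\H/\Se$. Exactly one of the following holds:
\begin{enumerate}
\item $X$ is isomorphic in $\H/\Se$ to a simple object of $\H$;
\item there is a transcendental pencil $a,b\colon Y\to X$ modulo $\Se$.
\end{enumerate}
If $X$ has no nonzero subobject in $\Se$, the pencil in \textup{(2)} can be chosen so that $b$ and all the $a-\lambda b$ are monomorphisms.
\end{proposition}
\begin{proof}
Consider the division algebra $\Delta=\End_{\H/\Se}(X)$. If $L\notin\Se$ is simple in $\H$, then $\End_{\H/\Se}(L)=\End_\H(L)=k$. So (1) implies $\Delta=k$, while (2) implies $\Delta\neq k$. We prove the two converses.

Assume $\Delta\neq k$ and choose $x\in\Delta\setminus k$. Since $k$ is algebraically closed, $x$ is transcendental, and each $x-\lambda$ is invertible. The element $x$ is represented by a morphism $f\colon X'\to X/X''$, where $X'$ and $X''$ are subobjects of $X$ with $X/X'\in\Se$ and $X''\in\Se$. Let $Y$ be the pullback of $f$ and of $X\to X/X''$. Let $a\colon Y\to X$ be the projection, and let $b$ be the composite $Y\to X'\subseteq X$. Then $b$ has kernel $X''$ and cokernel $X/X'$, and $x=ab^{-1}$ in $\H/\Se$. This is the required pencil. If $X$ has no nonzero subobject in $\Se$, then $X''=0$ and $Y=X'$. The kernel of $a-\lambda b$ is then a subobject of $X$ lying in $\Se$, so it is zero.

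Assume now $\Delta=k$, and let $\rho$ be the restriction of $\Hom(-,E_X)$ to $\H$. It is exact and vanishes on $\Se$. By \eqref{eq:EX}, the dimension of $\rho(N)$ is the multiplicity of $X$ as a composition factor of $N$ in $\H/\Se$, which is finite. By Lemma~\ref{lemma:rep} there are objects $P$ and $G$ of $\H$ with
\[
\Hom_\H(P,-)\cong D\rho\qquad\text{and}\qquad\Hom_\H(-,G)\cong\rho .
\]
In particular $P$ has no nonzero quotient in $\Se$, and $G$ has no nonzero subobject in $\Se$.

Since $\rho(X)\neq0$, there is a nonzero morphism $P\to X$. Its image $X_0$ does not lie in $\Se$, so $X_0\cong X$ in $\H/\Se$. Hence $\rho(X_0)\neq0$, and there is a nonzero morphism $X_0\to G$. Its image $L$ does not lie in $\Se$ either, so $L\cong X$ in $\H/\Se$. If $L'$ is a subobject of $L$, then $L'\in\Se$ or $L/L'\in\Se$. As $L$ is both a subobject of $G$ and a quotient of $P$, this gives $L'=0$ or $L'=L$. Thus $L$ is simple in $\H$.
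\end{proof}

\subsection{When $\H$ is the heart of a torsion pair}

Let $\H=\H(\T,\F)$ and $\D=\Db(\rmod R)$. The length in $\H/\Se$ is additive on short exact sequences of $\H$, so it defines a homomorphism
\[
\theta\colon K_0(\rmod R)=K_0(\D)=K_0(\H)\longrightarrow\mathbb Z .
\]
Following King \cite{Ki}, a module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\leq0$ for every submodule $M'$. These modules form a subcategory $\W$ of $\rmod R$ closed under kernels, cokernels and extensions. Its simple objects are the \emph{$\theta$-stable} modules.

\begin{lemma}\label{lemma:semistable}
A complex belongs to $\D_\Se$ if and only if all its cohomology modules are $\theta$-semistable.
\end{lemma}
\begin{proof}
Both conditions define triangulated subcategories, generated by $\Se$ and by $\W$ respectively. We have $\theta\geq0$ on $\H$, and $\Se$ is the class of objects of $\H$ on which $\theta$ vanishes. In particular $\theta\geq0$ on $\T$ and $\theta\leq0$ on $\F$.

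Let $N\in\Se$, and put $F=H^{-1}(N)$ and $T=H^0(N)$. The exact sequence $0\to F[1]\to N\to T\to0$ in $\H$ gives $\theta(F)=\theta(T)=0$. The submodules of $F$ lie in $\F$ and the quotients of $T$ lie in $\T$, so $F$ and $T$ are semistable.

Conversely let $M\in\W$, and take an exact sequence of modules $0\to T\to M\to F\to0$ with $T\in\T$ and $F\in\F$. Then $0\leq\theta(T)\leq0$, so $\theta(T)=\theta(F)=0$. Hence $T$ and $F[1]$ lie in $\Se$, and $M\in\D_\Se$.
\end{proof}

\begin{proposition}\label{prop:hrs}
Let $\H=\H(\T,\F)$. If there is a transcendental pencil modulo $\Se$, then $\D_\Se$ is not generated by finitely many objects as a triangulated subcategory.
\end{proposition}
\begin{proof}
Suppose that a finite set $\U$ generates $\D_\Se$. By Lemma~\ref{lemma:semistable} the cohomology modules of the objects of $\U$ lie in $\W$. Let $\V$ be the finite set of their composition factors in $\W$. The complexes whose cohomology modules lie in $\W$ and have all their composition factors in $\V$ form a triangulated subcategory. It contains $\U$, and therefore it contains all the members $C_\lambda$ of the pencil $a,b\colon Y\to X$.

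The cohomology of $C_\lambda$ is concentrated in degrees $-2,-1,0$, and its total dimension is at most that of $X\oplus Y$. Hence the $C_\lambda$ are built from sequences of bounded length in the finite set $\V\cup\V[1]\cup\V[2]\subseteq\D_\Se$. This contradicts Corollary~\ref{cor:count}.
\end{proof}

\section{Hearts without Krull--Gabriel dimension}

Over a countable field the absence of Krull--Gabriel dimension produces many points by itself. This is a categorical form of a theorem of Ziegler on modules over countable rings \cite{Zi}. We include a direct proof.

\begin{proposition}\label{prop:ziegler}
Suppose that $\H$ has countably many objects and countable Hom-sets. If $\H$ does not have Krull--Gabriel dimension, then $\Sp\H$ is uncountable.
\end{proposition}
\begin{proof}
The quotient $\B=\H/\bigcup_\alpha\H_\alpha$ is nonzero and has no simple objects. It still has countably many objects and countable Hom-sets. Assume that $\Sp\B\subseteq\Sp\H$ is countable, and choose a nonzero finitely generated subobject $U_E$ of each $E\in\Sp\B$. Each $U_E$ is a countable direct limit of objects of $\B$, so $\Hom(V,U_E)$ is countable for every $V\in\B$.

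Fix $0\neq N\in\B$. Call \emph{interval} a pair $(K,L)$ of subobjects of $N$ in $\B$ with $K\subsetneq L$. Say that $(K',L')$ \emph{refines} $(K,L)$ if $K\subseteq K'$ and $L'\subseteq L+K'$; this relation is transitive. We use two ways of refining an interval $(K,L)$.
\begin{enumerate}
\item[(a)] Let $V\subseteq N$ be a subobject in $\B$. If $L\not\subseteq K+V$, pass to $(K+V,L+V)$; otherwise do nothing. The resulting interval $(K,L)$ satisfies $V\subseteq K$ or $L\subseteq K+V$.
\item[(b)] Let $V$ be as before, and let $h\colon V\to U_E$ be a morphism. First apply (a). If now $V\subseteq K$, stop. Otherwise $L\subseteq K+V$. Since $L/K$ is not simple, we can choose $Z\in\B$ with $K\subsetneq Z\subsetneq L$. By the modular law $Z=K+(Z\cap V)$. Pass to $(K,Z)$ if $h(Z\cap V)=0$, and to $(Z,L)$ if $h(Z\cap V)\neq0$.
\end{enumerate}
There are countably many such operations. Performing all of them in turn, starting from $(0,N)$, we get a sequence of intervals $(K_i,L_i)$, each refining the previous one. Let $\pi\colon N\to U=N/\bigcup_iK_i$ be the projection in $\Ind\B$.

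We have $\pi(L_{i+1})\subseteq\pi(L_i)$. Moreover $\pi(L_i)\neq0$. Otherwise the finitely generated object $L_i$ would lie in some $K_l$ with $l\geq i$, and then $L_l\subseteq L_i+K_l=K_l$. Every nonzero subobject of $U$ contains a nonzero $\pi(V)$ with $V\subseteq N$ in $\B$, and by (a) this contains some $\pi(L_i)$. So $U$ is uniform, and it embeds in some $E\in\Sp\B$.

The intersection $U\cap U_E$ is nonzero, so it contains a nonzero $\pi(V)$. Let $h\colon V\to U_E$ be induced by $\pi$, and consider the step at which (b) was applied to $V$ and $h$. Since $\pi(V)\neq0$, an object $Z$ was chosen, and $h(Z\cap V)=\pi(Z)$. If this is zero, then $Z$ is one of the $L_i$, so $\pi(Z)\neq0$. If it is nonzero, then $Z$ is one of the $K_i$, so $\pi(Z)=0$. Both cases are absurd.
\end{proof}

\section{The main results}

Recall that $\H$ is the heart of a bounded $t$-structure in a weakly saturated category $\D$ over the algebraically closed field $k$.

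\begin{theorem}\label{thm:main}
Suppose that $\H$ has Krull--Gabriel dimension, for instance that it is noetherian or artinian. Suppose also either that $k$ is uncountable, or that $\H=\H(\T,\F)$ for a torsion pair over a finite dimensional algebra. The following are equivalent:
\begin{enumerate}
\item $\H$ is a module category;
\item $\Ind\H$ has finitely many indecomposable injective objects;
\item $\Ind\H$ has fewer than $|k|$ indecomposable injective objects.
\end{enumerate}
In this case their number is the rank of $K_0(\D)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma:algebraic} gives (1)$\Rightarrow$(2) and the last assertion, and (2)$\Rightarrow$(3) holds because $k$ is infinite.

Assume (3), and let $\alpha$ be minimal with $\H=\H_\alpha$. By Lemma~\ref{lemma:algebraic} we have to prove that $\alpha=0$. Suppose that $\alpha>0$ and put $\Se=\H_{<\alpha}$. Then $\H/\Se$ is a nonzero length category; let $X$ be simple in it. All the simple objects of $\H$ lie in $\Se$, so case (1) of Proposition~\ref{prop:dichotomy} cannot occur. Hence there is a transcendental pencil modulo $\Se$.

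By Lemma~\ref{lemma:critical}, the category $\D_\Se$ is generated by a set $\U$ with $|\U|\leq|\Sp\H|<|k|$. If $k$ is uncountable, the set of all shifts of objects of $\U$ still has cardinality less than $|k|$, against Corollary~\ref{cor:count}. If $k$ is countable, then $\U$ is finite and $\H=\H(\T,\F)$, against Proposition~\ref{prop:hrs}.
\end{proof}

Over a countable field the problem has an answer without any chain condition.

\begin{theorem}\label{thm:countable}
Let $k$ be countable and let $R$ be a finite dimensional algebra. The heart of a torsion pair in $\rmod R$ is a module category if and only if it has finitely many points. In particular, a Grothendieck category with a tilting object whose endomorphism ring is $R$ is equivalent to a module category if and only if it has finitely many indecomposable injective objects.
\end{theorem}
\begin{proof}
The category $\Db(\rmod R)$ has countably many objects and countable Hom-sets. By Proposition~\ref{prop:ziegler}, a heart with finitely many points has Krull--Gabriel dimension, and Theorem~\ref{thm:main} applies. The converse is in Lemma~\ref{lemma:algebraic}, and the last assertion follows from Proposition~\ref{prop:reduction}.
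\end{proof}

We turn to stability conditions \cite{Br}. Fix a homomorphism $v$ from $K_0(\D)$ to a lattice $\Lambda$ of finite rank, and call $v(N)$ the \emph{class} of $N$. A stability condition $\sigma=(Z,\PP)$ consists of a central charge $Z\colon\Lambda\to\mathbb C$ and of the categories $\PP(\phi)$ of semistable objects of phase $\phi$. Its heart is $\PP((0,1])$. As usual we require the \emph{support property}: for some norm on $\Lambda\otimes\mathbb R$ we have $\|v(N)\|\leq|Z(N)|$ for all semistable $N$.

The support property implies that the semistable objects with $|Z|$ below a given bound have finitely many classes. So there is $\varepsilon>0$ with $|Z(N)|\geq\varepsilon$ for all nonzero semistable $N$, and every $N\in\PP(\phi)$ has length at most $|Z(N)|/\varepsilon$ in $\PP(\phi)$. The simple objects of $\PP(\phi)$ are the \emph{stable} objects. Two objects of $\PP(\phi)$ are \emph{S-equivalent} if they have the same composition factors, counted with multiplicity.

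\begin{theorem}\label{thm:stability}
Let $\sigma=(Z,\PP)$ be a stability condition on $\D$ such that $\Im Z(\Lambda)$ is a discrete subgroup of $\mathbb R$, and let $\H$ be its heart. Exactly one of the following holds.
\begin{enumerate}
\item $\H$ is a module category, and there are finitely many stable objects of phase $1$.
\item There are morphisms $a,b\colon Y\to X$ in $\H$ such that each $a-\lambda b$, $\lambda\in k$, is a monomorphism whose cokernel $C_\lambda$ is semistable of phase $1$, and each S-equivalence class contains $C_\lambda$ for only finitely many $\lambda$.
\end{enumerate}
In case \textup{(2)} there are at least $|k|$ stable objects of phase $1$ with the same class.
\end{theorem}
\begin{proof}
The function $\Im Z$ is additive and nonnegative on $\H$, and it vanishes exactly on $\Se=\PP(1)$. So $\Se$ is a Serre subcategory, and its simple objects are simple in $\H$. Since $\Im Z$ has discrete values, $\H/\Se$ is a length category.

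If $\H$ is a module category, it has finitely many simple objects, and (1) holds. Suppose that it is not. By Lemma~\ref{lemma:algebraic} the class $\A$ of objects of finite length is not all of $\H$, and it contains $\Se$. By Lemma~\ref{lemma:devissage}, some simple object $X$ of $\H/\Se$ is not isomorphic there to a simple object of $\H$. Dividing $X$ by its Harder--Narasimhan factor of phase $1$, if there is one, we may assume that $X$ has no nonzero subobject in $\Se$.

Proposition~\ref{prop:dichotomy} now gives a transcendental pencil of monomorphisms $a,b\colon Y\to X$. Its members $C_\lambda$ are the cokernels of the $a-\lambda b$. They lie in $\PP(1)$ and have class $v(X)-v(Y)$. An object of $\PP(1)$ is built from the sequence of its composition factors, so (2) follows from Proposition~\ref{prop:move}.

Finally assume (2), and put $r=|Z(X)-Z(Y)|$. The $C_\lambda$ represent $|k|$ S-equivalence classes, and each has at most $r/\varepsilon$ composition factors. Hence at least $|k|$ stable objects occur among these factors. They all satisfy $|Z|\leq r$, so they have finitely many classes, and one class occurs at least $|k|$ times. In particular (1) and (2) exclude each other.
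\end{proof}

\section{Applications}

Call a stability condition \emph{rational} if $Z(\Lambda)\subseteq\mathbb Q+i\mathbb Q$. These are dense in the space of stability conditions, by Bridgeland's deformation theorem \cite{Br}. Call $\phi\in\mathbb R$ a \emph{rational direction} if the line $\mathbb Re^{i\pi\phi}$ contains a nonzero element of $\mathbb Q+i\mathbb Q$.

\begin{corollary}\label{cor:moduli}
Suppose that $K_0(\D)$ is not finitely generated, or that $\D$ is Calabi--Yau of dimension $d\geq1$. For every rational stability condition on $\D$ and every rational direction $\phi$, there are at least $|k|$ stable objects of phase $\phi$ with the same class.
\end{corollary}
\begin{proof}
We first check that no bounded heart in $\D$ is a module category. Suppose that $\H\cong\rmod B$. Then $K_0(\D)$ is finitely generated. Let $\rho$ be the forgetful functor on $\rmod B$. As in the proof of Lemma~\ref{lemma:rep}, the functor $\rho\circ H^0_\H$ is represented by some $0\neq P\in\D^{\leq0}$. Thus $\Hom(P,P[d])\cong\rho(H^d_\H(P))=0$ for all $d\geq1$. In a Calabi--Yau category of dimension $d$ this space would be dual to $\End P\neq0$.

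Now rotate the stability condition, putting $Z'=e^{i\pi(1-\phi)}Z$ and $\PP'(\psi)=\PP(\psi+\phi-1)$. The group $\Im Z'(\Lambda)$ is finitely generated and contained in a real multiple of $\mathbb Q$, so it is discrete. Therefore case (2) of Theorem~\ref{thm:stability} holds for $(Z',\PP')$, and $\PP'(1)=\PP(\phi)$.
\end{proof}

The corollary applies to every smooth projective variety of positive dimension with trivial canonical bundle, and to every one whose Picard group is not finitely generated. It also applies to Calabi--Yau admissible subcategories, such as the Kuznetsov component of a cubic fourfold. Stability conditions exist on all smooth complex projective varieties by a theorem of Li \cite{Li}.

\begin{remark}
Let $R$ be a finite dimensional algebra and $\theta\colon K_0(\rmod R)\to\mathbb Z$ a weight. The charge $Z(M)=\dim M+i\theta(M)$ defines a stability condition whose heart is that of a torsion pair in $\rmod R$. Its stable objects of phase $1$ are the shifts of the $\theta$-stable modules. If this heart is a module category, it comes from a two-term silting complex \cite{KY}, and $\theta$ lies in the corresponding cone of the $g$-vector fan. So Theorem~\ref{thm:stability} contains \cite[Theorem~A]{MP}, with the weight prescribed.
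\end{remark}

Angeleri H\"ugel, Laking and Sentieri \cite{ALS} attach to each torsion pair $(\T,\F)$ in $\rmod R$ a \emph{maximal rigid set} of indecomposable pure-injective two-term complexes. They show that $\T$ is functorially finite if and only if this set is finite and consists of finite dimensional complexes \cite[Proposition~4.11]{ALS}. Under the hypotheses of the next corollary, the second condition can be dropped.

\begin{corollary}
Let $(\T,\F)$ be a torsion pair over a finite dimensional algebra. Suppose that $k$ is countable, or that $\H(\T,\F)$ has Krull--Gabriel dimension. Then $\T$ is functorially finite if and only if its maximal rigid set is finite.
\end{corollary}
\begin{proof}
The maximal rigid set is in bijection with $\Sp\H(\T,\F)$ by \cite[Proposition~3.2]{ALS}. The heart is a module category if and only if $\T$ is functorially finite \cite{AIR}, \cite{KY}. Apply Theorems~\ref{thm:main} and~\ref{thm:countable}.
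\end{proof}

In a module category over a finite dimensional algebra there are as many simple objects as indecomposable injective ones. The next example shows that counting simple objects does not detect module categories.

\begin{example}\label{ex:onesimple}
Let $\rmod R$ be the category of finite dimensional representations of the quiver with two vertices and four arrows $\alpha,\beta,\gamma,\delta\colon1\to2$. Let $L$ have basis $u,v$ at the vertex $1$ and basis $w_1,w_2,w_3$ at the vertex $2$, with
\[
\alpha(u)=w_1,\qquad\beta(v)=w_2,\qquad\gamma(v)=w_3,\qquad\delta(v)=w_1,
\]
all other values on $u,v$ being zero. An endomorphism of $L$ preserves $ku=\Ker\beta$ and $kv=\Ker\alpha$. It acts on them by the same scalar, because $\alpha(u)=\delta(v)$. Since $u,v$ generate $L$, we get $\End L=k$.

We claim that no $N\neq0$ in $\rmod R$ satisfies $\Hom(N,L)=0=\Ext^1(N,L)$. For such an $N$, the additive function $\theta=\dim\Hom(N,-)-\dim\Ext^1(N,-)$ would vanish on $L$ and be nonpositive on its submodules. There are submodules with dimension vectors $(1,1)$ and $(0,1)$, and $L$ has dimension vector $2(1,1)+(0,1)$. So $\theta=0$, which is impossible because the Euler form is nondegenerate.

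Let $\T=\{N\in\rmod R:\Hom(N,L)=0\}$, and let $\F$ be the corresponding torsion-free class. Then $L\in\F$. Also $R\in\F$, because the submodules of $R$ are projective and every nonzero projective module maps nontrivially to $L$. Put $\H=\H(\T,\F)$. By Proposition~\ref{prop:reduction}, $\C=\Ind\H$ is a Grothendieck category with a tilting object.

Every nonzero $M\in\H$ has a nonzero morphism to $L[1]$. Indeed, if $T=H^0(M)\neq0$, then $T$ is a quotient of $M$ in $\H$, and $\Hom(T,L[1])=\Ext^1(T,L)\neq0$ by the claim. If $T=0$, then $M=F[1]$ with $F\notin\T$, so $\Hom(F,L)\neq0$.

It follows that $L[1]$ is simple. For if $Q$ is a nonzero quotient of it in $\H$, some composite $L[1]\to Q\to L[1]$ is nonzero, hence invertible.

Now let $S$ be any simple object of $\C$. Write $S=M/K$ with $M\in\H$, where $K$ is the directed union of proper subobjects $K_i\in\H$ of $M$. The spaces $\Hom(M/K_i,L[1])$ form a downward directed family of nonzero subspaces of the finite dimensional space $\Hom(M,L[1])$. Their intersection $\Hom(S,L[1])$ is therefore nonzero, and $S\cong L[1]$.

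Thus $\C$ has exactly one simple object. Since $K_0(\H)$ has rank two, $\C$ is not a module category, by Lemma~\ref{lemma:algebraic}.
\end{example}

\begin{example}
(1) The bound in Theorem~\ref{thm:main} is attained. The category $\coh\mathbb P^1$ is the heart of a torsion pair over the Kronecker algebra, and it has exactly $|k|$ points.

(2) The hypothesis on $\D$ cannot be reduced to Hom-finiteness. The finitely generated graded $k[t]$-modules form a Hom-finite noetherian category with countably many points, which is not a length category.

(3) In Theorem~\ref{thm:countable} the ring $R$ cannot be an arbitrary noetherian $k$-algebra. Let $R=k[t]_{(t)}$, and consider the torsion pair of torsion and torsion-free modules in $\rMod R$. Its heart is a locally coherent Grothendieck category with the tilting object $R[1]$ \cite{Sa}. The functor $\RHom_R(-,R)[1]$ identifies its finitely presented objects with $(\rmod R)^{\mathrm{op}}$. This category has Krull--Gabriel dimension and two classes of critical objects, so by the proof of Lemma~\ref{lemma:critical}(1) it has two points. It has no nonzero projective objects, so the heart is not a module category.
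\end{example}

\begin{remark}\label{rem:open}
We do not know whether Theorem~\ref{thm:main} holds without Krull--Gabriel dimension when $k$ is uncountable, since the proof of Proposition~\ref{prop:ziegler} needs countability. Nor do we know whether it holds for all bounded $t$-structures when $k$ is countable.

Demonet \cite{De} asked whether an algebra which has some torsion class that is not functorially finite always has an integral weight outside its $g$-vector fan. The hearts which remain to be understood for this question are those of irrational weights. For them the quotient $\H/\PP(1)$ need not have simple objects, and Proposition~\ref{prop:dichotomy} gives no information.
\end{remark}

\end{document}
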